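\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem*{example}{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\GG}{\mathbb G}
\newcommand{\E}{\operatorname{\mathbb E}}
\newcommand{\F}{\mathcal F}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ind}{\mathbf 1}
\renewcommand{\phi}{\varphi}

\title{A short proof of the uniform central limit theorem\\
for deconvolution estimators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of the Donsker theorem of S\"ohl and Trabs for
kernel estimators of translated linear functionals in the deconvolution model.
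The stochastic error is a linear function of the deconvolved functional. Using
H\"older's inequality and one moment computation, we bound its expected supremum
by a Sobolev norm, uniformly in the sample size. It then suffices to treat a
dense set of functionals, for which the classical Donsker theorem applies.
Covering numbers, Besov spaces and general limit theorems for smoothed empirical
processes are not needed. The argument also removes the moment conditions and
halves the exponent in the lower restriction on the bandwidth. The new exponent
cannot be reduced.
\end{abstract}

\section{Introduction}

In the deconvolution model one observes
\[
  Y_j=X_j+\eps_j,\qquad j=1,\dots,n,
\]
where all variables on the right are independent, the $X_j$ have an unknown
density $f_X$ and the errors $\eps_j$ have a known density $f_\eps$ with
characteristic function $\phi_\eps$. The targets are the functionals
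$\theta_t=\int\zeta(x-t)f_X(x)\dd x$, $t\in\R$, which form the distribution
function of $X_j$ if $\zeta=\ind_{(-\infty,0]}$. S\"ohl and Trabs
\cite[Thm.~1]{ST} proved that the error of the kernel estimator, multiplied by
$\sqrt n$, converges in $\ell^\infty(\R)$ to a Gaussian process when the Sobolev
smoothness of $\zeta$ exceeds the polynomial decay rate of $\phi_\eps$. This note
gives a short proof of their theorem, under weaker hypotheses.

The theorem is delicate because the influence functions are the translates of a
function $g$, the deconvolution of $\zeta$, which may be unbounded. Such a class
is not Donsker, compare Nickl \cite[Thm.~7]{Nickl}. Any proof must therefore
exploit the smoothing by the kernel.

For rates of convergence in deconvolution we refer to Fan \cite{Fan}, Butucea and
Comte \cite{BC} and Dattner, Goldenshluger and Juditsky \cite{DGJ}. Limit theorems
for smoothed empirical processes beyond Donsker classes are due to Radulovi\'c and
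Wegkamp \cite{RW00,RW09} and to Gin\'e and Nickl \cite{GN}. Nickl and Rei{\ss}
\cite{NR} brought this theory to bear on an inverse problem, the estimation of
L\'evy measures; see also \cite{NRST}. The proof in \cite{ST} follows their route
and combines the theorem of \cite{GN} with entropy bounds and Fourier multipliers
on Besov spaces. We know of no earlier proof that dispenses with this machinery.
Recently Benjrada, Durot and Lando \cite{BDL} have applied the theorem, with its
original hypotheses, to tests of concavity and have derived a bootstrap version.
Efficiency, the second subject of \cite{ST}, is not considered here. It was
developed further by Trabs \cite{Trabs}.

Our proof rests on the fact that an empirical process indexed by translates
commutes with convolution. We use this twice. A function with an integrable
derivative is, up to a constant, a convolution of the indicator of a half-line,
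so that its process is a continuous image of the classical empirical process.
This is the integration by parts argument of Radulovi\'c and Wegkamp \cite{RW17},
which Beutner and Z\"ahle \cite{BZ} extended to smoothed processes and to locally
bounded variation. It does not reach functions with a pole. For these we split
off a gamma density as a convolution factor, which bounds the supremum of the
process by the $L^p$--norm of another process of the same kind. The $p$th moment
of that norm is an integral of moments of real sums. The resulting maximal
inequality extends the limit theorem from smooth functions to $g$.

Each of these devices is classical. Splitting off a gamma density is a proof of
the Sobolev embedding and is akin to the factorization method of Da Prato,
Kwapie\'n and Zabczyk \cite{DKZ}. Rosenthal's inequality \cite{Rosenthal} was used
to bound $L^p$--norms by Pisier and Zinn \cite{PZ} and, in density estimation, by
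Bretagnolle and Huber \cite{BH}. Approximation uniformly in $n$ is the usual way
to central limit theorems in Banach spaces \cite[Chap.~10]{LT}. Our contribution
is to observe that together they prove the whole theorem.

Section~\ref{secUCLT} states the result and compares it with \cite{ST}. The proof
is given in Section~\ref{secProof}, and Section~\ref{secLower} shows that the
bandwidth exponent is optimal. The Appendix checks that our function class and
covariance cover those of \cite{ST}.

\section{Uniform central limit theorem}\label{secUCLT}

\subsection{The estimator}

Let $\PP$ be the law of $Y_j$, with density $f_Y=f_X*f_\eps$. Let $\PP_n$ be the
empirical measure and $\phi_n$ its characteristic function. For a function $f$ we
put $\F f(u):=\int e^{iux}f(x)\dd x$, $\check f(x):=f(-x)$ and $f_t(x):=f(x-t)$.
With $\langle u\rangle:=(1+u^2)^{1/2}$, the Sobolev space $H^s(\R)$ carries the
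norm $\|f\|_{H^s}:=\|\langle u\rangle^s\F f\|_{L^2}$. The separable Banach space of
continuous real functions vanishing at infinity is denoted by $C_0(\R)$. The symbol
$\lesssim$ stands for an inequality up to a constant factor, which never depends
on $n$, $h$ or $t$.

Given a bandwidth $h>0$ and $K_h:=h^{-1}K(\cdot/h)$, the estimator of
$\theta_t=\int\zeta_tf_X$ is
\[
  \widehat\theta_t:=\int\zeta_t(x)\,
  \F^{-1}\Big[\F K_h\frac{\phi_n}{\phi_\eps}\Big](x)\dd x.
\]
The kernel $K\in L^1(\R)\cap L^\infty(\R)$ is always real and symmetric, and $\F K$
vanishes outside $[-1,1]$. We say that $K$ has order $L$ if
\begin{equation}\label{eqOrder}
  \int K=1,\qquad\int|x|^{L+1}|K(x)|\dd x<\infty,\qquad
  \int x^lK(x)\dd x=0\quad\text{for }1\le l\le L.
\end{equation}

\subsection{Statement of the theorem}

\begin{assumption}\label{assX}
  The density $f_X$ is bounded and belongs to $H^\alpha(\R)$ for some $\alpha\ge0$.
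\end{assumption}

\begin{assumption}\label{assEps}
  The function $\phi_\eps$ is continuously differentiable and has no zeros. For
  some $\beta>0$, the function $m(u):=1/\phi_\eps(-u)$ satisfies
  $|m(u)|+|m'(u)|\lesssim\langle u\rangle^\beta$ on $\R$.
\end{assumption}

In particular $\|f_Y\|_\infty\le\|f_X\|_\infty<\infty$. The function $\zeta$ is
taken from the class of real functions
\[
  Z^\gamma:=\big\{a+\psi\ \big|\ a\in C^\infty(\R),\ a'\text{ has compact support},\
  \psi\in H^\gamma(\R)\big\}.
\]
Let $Tf:=\F^{-1}[m\F f]$ be the deconvolution operator. Since $a$ need not decay,
we deconvolve its derivative and define
\begin{equation}\label{eqG}
  g:=b+q,\qquad b(x):=a(-\infty)+\int_{-\infty}^x(Ta')(y)\dd y,\qquad q:=T\psi.
\end{equation}
For $\gamma>\beta$ this makes sense by Lemma~\ref{lemDecon}. As verified in the
Appendix, $g$ is the function denoted by $\F^{-1}[1/\phi_\eps(-\cdot)]*\zeta$ in
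\cite{ST}.

\begin{theorem}\label{thmDonsker}
  Let Assumptions~\ref{assX} and~\ref{assEps} hold, let $\zeta\in Z^\gamma$ with
  $\gamma>\beta$ and let $K$ have order $L=\lfloor\alpha+\gamma\rfloor$. Suppose that
  $nh_n^{2\alpha+2\gamma}\to0$. In the case $\gamma\le\beta+1/2$ suppose also that
  \begin{equation}\label{eqBand}
    nh_n^\rho\to\infty\qquad\text{for some }\rho>2\beta-2\gamma+1.
  \end{equation}
  Then
  \[
    \sqrt n(\widehat\theta_t-\theta_t)_{t\in\R}
    \overset{\mathcal L}{\longrightarrow}\GG\qquad\text{in }\ell^\infty(\R).
  \]
  The limit is a centered Gaussian Borel random variable with values in $C_0(\R)$
  and covariance
  \[
    \Sigma_{s,t}=\int g_sg_t\dd\PP-\theta_s\theta_t,\qquad s,t\in\R.
  \]
\end{theorem}

\begin{example}
  Subtracting a smooth step from $\ind_{(-\infty,0]}$ leaves a compactly supported
  function of bounded variation, whose Fourier transform is
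  $O(\langle u\rangle^{-1})$. Hence $\ind_{(-\infty,0]}\in Z^\gamma$ for all
  $\gamma<1/2$. Let $\beta<1/2$ and $h_n=n^{-1/\lambda}$ with $2\beta<\lambda<1$.
  Taking $\alpha=0$ and $\gamma$ close to $1/2$, we obtain the Donsker theorem for
  the distribution function whenever $f_X$ is bounded. In \cite{ST} the smoothness
  $\alpha>2\beta-1/2$ is required.
\end{example}

\subsection{Discussion}\label{secDiscussion}

Theorem~1 of \cite{ST} is the same limit statement under the following stronger
hypotheses. Both $f_X$ and $f_\eps$ have a finite moment of some order larger than
two, $|m'(u)|\lesssim\langle u\rangle^{\beta-1}$, and
$|K(x)|+|K'(x)|\lesssim\langle x\rangle^{-2}$. The function $\zeta$ lies in a class
$Z^{\gamma_s,\gamma_c}$, where $\gamma_s>\beta$, $\gamma_c>(1/2\vee\alpha)+\gamma_s$
and $\alpha+3\gamma_s>2\beta+1$. Finally, if $\gamma_s\le\beta+1/2$, then
$nh_n^\rho\to\infty$ is required for some $\rho>4\beta-4\gamma_s+2$.

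To recover that theorem, take $\gamma=\gamma_s$. Assumption~\ref{assEps} follows by
integrating the bound on $m'$. The inclusion
$Z^{\gamma_s,\gamma_c}\subset Z^{\gamma_s}$ is shown in the Appendix. Condition
\eqref{eqBand} holds because $4\beta-4\gamma+2\ge2\beta-2\gamma+1$ for
$\gamma\le\beta+1/2$.

The proof in \cite{ST} uses a multiplier theorem on Besov spaces \cite{GW}, a
Lyapunov condition for the finite dimensional distributions, covering numbers for
the existence of the limit, and the Donsker property of Besov balls \cite{NP}. For
the critical term it verifies five conditions of the theorem in \cite{GN}, by way
of truncated kernels, bounded $2$--variation and Vapnik--\v Cervonenkis classes.
Below, the work is done by Proposition~\ref{propMax}, which we prove from first
principles. Besides elementary Fourier analysis, the multivariate central limit
theorem and the basic rules of weak convergence, we use two textbook facts.
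\begin{enumerate}
  \item[(F1)] The process $t\mapsto\sqrt n(\PP_n-\PP)((t,\infty))$ converges in law,
  for the supremum norm, to a time-changed Brownian bridge. This is Donsker's
  theorem \cite[Thm.~19.3]{vdV}.
  \item[(F2)] The bounded Lipschitz distance $d$ between Borel laws on a complete
  separable metric space is complete and metrizes weak convergence
  \cite[Thm.~11.3.3, Cor.~11.5.5]{Dudley}.
\end{enumerate}

The exponent in \eqref{eqBand} is the best possible for the class $Z^\gamma$. The
next statement plays no role in the proof of the theorem.

\begin{proposition}\label{propLower}
  Let $0<\beta<\gamma<\beta+1/2$ and $h_n=n^{-1/\lambda}$ with
  $0<\lambda<2\beta-2\gamma+1$. There are $f_X$, $f_\eps$, $\zeta$ and $K$ for which
  all hypotheses of Theorem~\ref{thmDonsker} except \eqref{eqBand} hold and
  $\sqrt n\sup_t|\widehat\theta_t-\theta_t|$ is not bounded in probability.
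\end{proposition}

\section{Proof of the Donsker theorem}\label{secProof}

We write $h=h_n$. Since $h_n\to0$, we may assume $h\le1$. The first lemma expresses
the estimator as an empirical mean.

\begin{lemma}\label{lemDecon}
  We have $Ta'\in L^1(\R)$ and $q\in H^{\gamma-\beta}(\R)$. For all $t\in\R$,
  \[
    \theta_t=\int g_t\dd\PP,\qquad
    \widehat\theta_t=\int(K_h*g)_t\dd\PP_n,\qquad
    \E\widehat\theta_t=\int\zeta_t\,(K_h*f_X).
  \]
\end{lemma}

\begin{proof}
  The bound on $m$ gives $q\in H^{\gamma-\beta}(\R)$. If $A$ and $A'$ are square
  integrable, then so is $\langle x\rangle\F^{-1}A$, and the Cauchy--Schwarz
  inequality yields $\F^{-1}A\in L^1(\R)\cap L^2(\R)$. This applies to
  $Ta'=\F^{-1}[m\F a']$, because $\F a'$ is a Schwartz function. It also applies to
  $w:=\F^{-1}[\F K_h/\phi_\eps]$, because $\F K_h/\phi_\eps$ is continuously
  differentiable with compact support.

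  Comparing Fourier transforms, we find $q*\check f_\eps=\psi$,
  $(Ta')*\check f_\eps=a'$ and $f_\eps*w=K_h$. The second identity integrates to
  $b*\check f_\eps=a$. As $g\in L^\infty(\R)+L^2(\R)$ and $K$ is symmetric, Fubini's
  theorem gives
  \begin{equation}\label{eqInverse}
    g*\check f_\eps=\zeta\qquad\text{and}\qquad
    \zeta*\check w=g*\check f_\eps*\check w=K_h*g.
  \end{equation}
  The first equation implies $\int g_t\,(f_X*f_\eps)=\int\zeta_tf_X$. The second
  holds everywhere by continuity, so that
  $\widehat\theta_t=\int\zeta_t\,(w*\PP_n)=\int(K_h*g)_t\dd\PP_n$. The formula for
  the mean follows from $w*f_Y=K_h*f_X$.
\end{proof}

\subsection{The bias}

By Lemma~\ref{lemDecon},
\[
  \E\widehat\theta_t-\theta_t=\int(K_h*a-a)_t\,f_X+\int\psi_t\,(K_h*f_X-f_X).
\]
Taylor's formula, \eqref{eqOrder} and $L+1>\alpha+\gamma$ show
\[
  \|K_h*a-a\|_\infty\lesssim h^{L+1}\le h^{\alpha+\gamma},\qquad
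  |\F K(hu)-1|\lesssim1\wedge|hu|^{L+1}\le|hu|^{\alpha+\gamma}.
\]
We apply Plancherel's identity and the Cauchy--Schwarz inequality to the second
integral and obtain
\begin{equation}\label{eqBias}
  \sup_{t\in\R}|\E\widehat\theta_t-\theta_t|
  \lesssim h^{\alpha+\gamma}\big(1+\|\psi\|_{H^\gamma}\|f_X\|_{H^\alpha}\big)
  =o(n^{-1/2}).
\end{equation}

\subsection{The stochastic error}

For a bounded Borel function $f$ define
\[
  \nu_nf(t):=\sqrt n\int f(x-t)\,(\PP_n-\PP)(\mathrm dx),\qquad t\in\R.
\]
If $f$ is continuous and has limits at $\pm\infty$, then $\nu_nf$ is a Borel random
variable in $C_0(\R)$. This is the case for the stochastic error
$\sqrt n(\widehat\theta-\E\widehat\theta)=\nu_n(K_h*g)$. By Fubini's theorem,
\begin{equation}\label{eqCommute}
  \nu_n(k*f)=\check k*\nu_nf\qquad\text{for all }k\in L^1(\R).
\end{equation}

\subsubsection{Functions with an integrable derivative}

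\begin{lemma}\label{lemSmooth}
  Let $f(x)=c+\int_{-\infty}^xv$ with $c\in\R$ and $v\in L^1(\R)$. Then
  $\nu_n(K_{h_n}*f)$ converges in law in $C_0(\R)$ to a centered Gaussian process
  with covariance $\Cov(f_s(Y_1),f_t(Y_1))$.
\end{lemma}

\begin{proof}
  Let $U_n:=\nu_n\ind_{(0,\infty)}$ be the process in (F1). Since
  $f=c+v*\ind_{(0,\infty)}$, equation \eqref{eqCommute} gives $\nu_nf=\check v*U_n$.
  Convolution with $\check v$ maps the bounded Borel functions vanishing at infinity
  continuously into $C_0(\R)$. Hence $\nu_nf$ converges in law in $C_0(\R)$, and the
  multivariate central limit theorem identifies the limit. Since $K_h$ is an
  approximate identity, \eqref{eqCommute} also gives
  \[
    \|\nu_n(K_h*f)-\nu_nf\|_\infty\le\|K_h*v-v\|_{L^1}\|U_n\|_\infty=o_P(1).\qedhere
  \]
\end{proof}

\subsubsection{The critical term}

The part $q$ of $g$ is controlled by the following maximal inequality.

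\begin{proposition}\label{propMax}
  Let $0<\eta<1/2$. For all $n$ and all real continuous $f\in H^{1/2+\eta}(\R)$,
  \[
    \E\|\nu_nf\|_\infty\lesssim\|f\|_{H^\eta}+n^{\eta-1/2}\|f\|_{H^{1/2+\eta}},
  \]
  with a constant depending only on $\eta$ and $\|f_Y\|_\infty$.
\end{proposition}

\begin{proof}
  Put $\sigma:=\eta/2$ and fix an even integer $p>1/\sigma$.

  \emph{Step 1: From the supremum to an integral.} The gamma density
  $k(x):=\Gamma(\sigma)^{-1}x^{\sigma-1}e^{-x}\ind_{(0,\infty)}(x)$ has Fourier
  transform $(1-iu)^{-\sigma}$. It lies in $L^{p/(p-1)}(\R)$ because $\sigma>1/p$.
  We have $f=k*r$ with the real function $r:=\F^{-1}[(1-iu)^\sigma\F f]$.
  Plancherel's identity and the Cauchy--Schwarz inequality give
  \begin{equation}\label{eqR}
    \|r\|_{L^2}\lesssim\|f\|_{H^\eta},\qquad
    \|r\|_\infty\le\|\F r\|_{L^1}
    \le\|\langle u\rangle^{-1/2-\sigma}\|_{L^2}\|f\|_{H^{1/2+\eta}}.
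  \end{equation}
  By \eqref{eqCommute} and H\"older's inequality,
  \begin{equation}\label{eqHolder}
    \|\nu_nf\|_\infty\le\|k\|_{L^{p/(p-1)}}\|\nu_nr\|_{L^p}.
  \end{equation}

  \emph{Step 2: The moment at one point.} For bounded, centered i.i.d.\ variables
  $\xi_j$, Rosenthal's inequality states
  \begin{equation}\label{eqRosenthal}
    \E(\xi_1+\dots+\xi_n)^p\le C_pM^p,\qquad
    M:=(n\E\xi_1^2)^{1/2}\vee(n\E\xi_1^p)^{1/p}.
  \end{equation}
  We recall the proof for even $p$. By H\"older's inequality, $n\E|\xi_1|^l\le M^l$
  for $2\le l\le p$. Expand the power and group the terms by the partition of
  $\{1,\dots,p\}$ that records which indices coincide. A partition containing a
  singleton contributes zero. Any other partition contributes at most
  $\prod_Bn\E|\xi_1|^{|B|}\le M^p$, where $B$ runs through its blocks. This proves
  \eqref{eqRosenthal}.

  Taking $\xi_j=r(Y_j-t)-\E r(Y_j-t)$ and $V(t):=\E[r(Y_1-t)^2]$, we get
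  \begin{equation}\label{eqPoint}
    \E|\nu_nr(t)|^p\lesssim V(t)^{p/2}+n^{1-p/2}\E|r(Y_1-t)|^p.
  \end{equation}

  \emph{Step 3: Integration over $t$.} We have $V\le\|f_Y\|_\infty\|r\|_{L^2}^2$ and
  $\int V=\|r\|_{L^2}^2$, whence $\int V^{p/2}\lesssim\|r\|_{L^2}^p$. Moreover,
  $\int\E|r(Y_1-t)|^p\dd t=\|r\|_{L^p}^p$. So \eqref{eqPoint} yields
  \[
    \E\|\nu_nr\|_{L^p}\le\Big(\int\E|\nu_nr(t)|^p\dd t\Big)^{1/p}
    \lesssim\|r\|_{L^2}+n^{1/p-1/2}\|r\|_{L^p}.
  \]
  Since $1/p<\eta$ and $\|r\|_{L^p}\le\|r\|_{L^2}\vee\|r\|_\infty$, the claim follows
  from \eqref{eqR} and \eqref{eqHolder}.
\end{proof}

Now let $f\in H^{\gamma-\beta}(\R)$ be real and let
$0<\eta<(\gamma-\beta)\wedge1/2$. The function $\F K_h$ is bounded by $\|K\|_{L^1}$
and vanishes outside $[-1/h,1/h]$. Applied to $K_h*f$, the proposition therefore
gives
\[
  \E\|\nu_n(K_h*f)\|_\infty\lesssim
  \Big(1+n^{\eta-1/2}h^{-(1/2+\eta+\beta-\gamma)_+}\Big)\|f\|_{H^{\gamma-\beta}}.
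\]
If $\gamma>\beta+1/2$, the exponent of $h$ is zero for small $\eta$. Otherwise
$h^{-1}\lesssim n^{1/\rho}$ by \eqref{eqBand}, and the second term in the bracket is
at most a constant times $n$ to the power
\[
  \frac{2\beta-2\gamma+1-\rho}{2\rho}+\eta\Big(1+\frac1\rho\Big),
\]
which is negative for small $\eta$. In both cases there is a constant $C$ such that
\begin{equation}\label{eqUniform}
  \sup_n\E\|\nu_n(K_{h_n}*f)\|_\infty\le C\|f\|_{H^{\gamma-\beta}}
  \qquad\text{for all real }f\in H^{\gamma-\beta}(\R).
\end{equation}

\subsubsection{Passage to the limit}

Choose real, smooth and compactly supported functions $q^{(j)}$ with
$\delta_j:=C\|q-q^{(j)}\|_{H^{\gamma-\beta}}\to0$. Put $g^{(j)}:=b+q^{(j)}$ and
\[
  S_n:=\nu_n(K_{h_n}*g),\qquad S_n^{(j)}:=\nu_n(K_{h_n}*g^{(j)}).
\]
Each $g^{(j)}$ has an integrable derivative. By Lemma~\ref{lemSmooth}, $S_n^{(j)}$
converges in law in $C_0(\R)$ to a centered Gaussian process $\GG^{(j)}$ as
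$n\to\infty$. For the distance $d$ between laws on $C_0(\R)$, the bound
\eqref{eqUniform} gives $d(S_n,S_n^{(j)})\le\E\|S_n-S_n^{(j)}\|_\infty\le\delta_j$.
Consequently
\[
  \limsup_{n\to\infty}d(S_n,\GG^{(j)})\le\delta_j\qquad\text{for every }j.
\]
The laws of $S_n$ thus form a Cauchy sequence. By (F2), $S_n$ converges in law to a
Borel random variable $\GG$ in $C_0(\R)$, and $d(\GG,\GG^{(j)})\le\delta_j\to0$.

It remains to identify $\GG$. Since $f_Y$ is bounded, $g^{(j)}_t\to g_t$ in
$L^2(\PP)$ for every $t$. Hence the covariances of $\GG^{(j)}$ converge to
$\Cov(g_s(Y_1),g_t(Y_1))$, which equals $\Sigma_{s,t}$ by Lemma~\ref{lemDecon}. As
the weak limit of $\GG^{(j)}$, the process $\GG$ is centered Gaussian with
covariance $\Sigma$. Finally, $C_0(\R)$ embeds isometrically into $\ell^\infty(\R)$,
and $\|\sqrt n(\widehat\theta-\theta)-S_n\|_\infty\to0$ by \eqref{eqBias}. This
proves Theorem~\ref{thmDonsker}.\qed

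\section{Proof of the lower bound on the bandwidth}\label{secLower}

We prove Proposition~\ref{propLower} by showing that a single observation has too
much influence. This quantifies the obstruction used in \cite[Thm.~7]{Nickl}.

Choose $\kappa$ with $\gamma-\beta+1/2<\kappa<1-\lambda/2$. Let $f_X$ be the standard
normal density, $\alpha=1$, $\phi_\eps(u)=(1-iu)^{-\beta}$ and
$\F\zeta(u)=\phi_\eps(-u)\langle u\rangle^{-\kappa}$. Let $\F K$ be smooth, even,
nonnegative, supported in $[-1,1]$ and equal to one near zero. Then
$\zeta\in H^\gamma(\R)$, and all hypotheses other than \eqref{eqBand} hold. Since
$\F g=\langle u\rangle^{-\kappa}$,
\[
  (K_h*g)(0)=\frac1{2\pi}\int\F K(hu)\langle u\rangle^{-\kappa}\dd u
  \gtrsim h^{\kappa-1}=n^{(1-\kappa)/\lambda},
  \qquad\frac{1-\kappa}\lambda>\frac12.
\]
Let $\widetilde\theta$ be the estimator obtained on replacing $Y_1$ by a further
independent observation $Y_0$. Evaluation at $t=Y_1$ gives
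\[
  \sqrt n\|\widehat\theta-\widetilde\theta\|_\infty
  \ge n^{-1/2}\big((K_h*g)(0)-(K_h*g)(Y_0-Y_1)\big).
\]
The second moment of $(K_h*g)(Y_0-Y_1)$ is at most
$\|f_Y\|_\infty\|K\|_{L^1}^2\|g\|_{L^2}^2$, so the right-hand side tends to infinity
in probability. As $\widehat\theta$ and $\widetilde\theta$ have the same law,
$\sqrt n\|\widehat\theta-\theta\|_\infty$ cannot be bounded in probability.\qed

\appendix
\section{Appendix: Function spaces}

We match our definitions with those of \cite{ST}. The class $Z^{\gamma_s,\gamma_c}$
consists of the sums $\zeta=\zeta^s+\zeta^c$ in which $\zeta^s\in H^{\gamma_s}(\R)$
has compact support and $\langle x\rangle^\tau(\zeta^c-a)\in H^{\gamma_c}(\R)$ for
some $\tau>0$ and some smooth $a$ with compactly supported derivative. The function
$\langle x\rangle^{-\tau}$ and all its derivatives are bounded. Multiplication by it
therefore preserves the Sobolev spaces, by Leibniz' rule for integer orders and by
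interpolation in between. Thus $\zeta^c-a\in H^{\gamma_c}(\R)$. For
$\gamma_c\ge\gamma_s$ we get $\zeta-a\in H^{\gamma_s}(\R)$, that is,
$Z^{\gamma_s,\gamma_c}\subset Z^{\gamma_s}$.

Next, the function $g$ from \eqref{eqG} satisfies $\F g=m\F\zeta$ in the sense that
\begin{equation}\label{eqWeak}
  \int g\,\F\chi=\int\zeta\,\F[m\chi]\qquad\text{for all }\chi\in C_c^\infty(\R).
\end{equation}
Indeed, $\F[m\chi]\in L^1(\R)\cap L^2(\R)$ as in the proof of Lemma~\ref{lemDecon},
and $f_\eps*\F[m\chi]=\F\chi$. So \eqref{eqWeak} follows from the first equation in
\eqref{eqInverse}. The functions $\F\chi$ are dense in the Schwartz space, and hence
\eqref{eqWeak} determines $g$ as a tempered distribution. In particular, $g$ does
not depend on the decomposition $\zeta=a+\psi$.

In \cite{ST} the covariance is written in terms of the function
\[
  T\zeta^s+(1+ix)T\omega-\F^{-1}[m'\F\omega],\qquad
  \omega(x):=\frac{\zeta^c(x)}{1+ix}\in H^{\gamma_c}(\R).
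\]
We integrate it against $\F\chi$. The first term gives $\int\zeta^s\F[m\chi]$. Since
$(1+ix)\F A=\F[A-A']$ for $A\in C_c^1(\R)$, the other two give
\[
  \int\F\omega\,\big(m(\chi-\chi')-m'\chi\big)
  =\int\omega\,\F\big[m\chi-(m\chi)'\big]=\int\zeta^c\,\F[m\chi].
\]
This function therefore satisfies \eqref{eqWeak} and equals $g$ almost everywhere,
so that the two covariances agree.

\begin{thebibliography}{99}\small

\bibitem{BDL} M.~E.-S. Benjrada, C.~Durot and T.~Lando (2026). Inference for concave
distribution functions under measurement error. arXiv:2601.04906.

\bibitem{BZ} E.~Beutner and H.~Z\"ahle (2023). Donsker results for the empirical
process indexed by functions of locally bounded variation and applications to the
smoothed empirical process. \emph{Bernoulli} 29, 205--228.

\bibitem{BH} J.~Bretagnolle and C.~Huber (1979). Estimation des densit\'es: risque
minimax. \emph{Z. Wahrsch. Verw. Gebiete} 47, 119--137.

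\bibitem{BC} C.~Butucea and F.~Comte (2009). Adaptive estimation of linear
functionals in the convolution model and applications. \emph{Bernoulli} 15, 69--98.

\bibitem{DKZ} G.~Da Prato, S.~Kwapie\'n and J.~Zabczyk (1987). Regularity of
solutions of linear stochastic equations in Hilbert spaces. \emph{Stochastics} 23,
1--23.

\bibitem{DGJ} I.~Dattner, A.~Goldenshluger and A.~Juditsky (2011). On deconvolution
of distribution functions. \emph{Ann. Statist.} 39, 2477--2501.

\bibitem{Dudley} R.~M. Dudley (2002). \emph{Real Analysis and Probability}.
Cambridge University Press.

\bibitem{Fan} J.~Fan (1991). On the optimal rates of convergence for nonparametric
deconvolution problems. \emph{Ann. Statist.} 19, 1257--1272.

\bibitem{GN} E.~Gin\'e and R.~Nickl (2008). Uniform central limit theorems for kernel
density estimators. \emph{Probab. Theory Related Fields} 141, 333--387.

\bibitem{GW} M.~Girardi and L.~Weis (2003). Operator-valued Fourier multiplier
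theorems on Besov spaces. \emph{Math. Nachr.} 251, 34--51.

\bibitem{LT} M.~Ledoux and M.~Talagrand (1991). \emph{Probability in Banach Spaces}.
Springer.

\bibitem{Nickl} R.~Nickl (2006). Empirical and Gaussian processes on Besov classes.
In \emph{High Dimensional Probability}, IMS Lecture Notes Monogr. Ser. 51.
arXiv:math/0612706.

\bibitem{NP} R.~Nickl and B.~M. P\"otscher (2007). Bracketing metric entropy rates
and empirical central limit theorems for function classes of Besov- and
Sobolev-type. \emph{J. Theoret. Probab.} 20, 177--199.

\bibitem{NR} R.~Nickl and M.~Rei{\ss} (2012). A Donsker theorem for L\'evy measures.
\emph{J. Funct. Anal.} 263, 3306--3332.

\bibitem{NRST} R.~Nickl, M.~Rei{\ss}, J.~S\"ohl and M.~Trabs (2016). High-frequency
Donsker theorems for L\'evy measures. \emph{Probab. Theory Related Fields} 164,
61--108.

\bibitem{PZ} G.~Pisier and J.~Zinn (1978). On the limit theorems for random variables
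with values in the spaces $L_p$ $(2\le p<\infty)$. \emph{Z. Wahrsch. Verw. Gebiete}
41, 289--304.

\bibitem{RW00} D.~Radulovi\'c and M.~Wegkamp (2000). Weak convergence of smoothed
empirical processes: beyond Donsker classes. In \emph{High Dimensional
Probability~II}, Birkh\"auser, 89--105.

\bibitem{RW09} D.~Radulovi\'c and M.~Wegkamp (2009). Uniform central limit theorems
for pregaussian classes of functions. In \emph{High Dimensional Probability~V},
IMS Collect. 5, 84--102.

\bibitem{RW17} D.~Radulovi\'c and M.~Wegkamp (2017). Weak convergence of stationary
empirical processes. arXiv:1704.07873.

\bibitem{Rosenthal} H.~P. Rosenthal (1970). On the subspaces of $L^p$ $(p>2)$ spanned
by sequences of independent random variables. \emph{Israel J. Math.} 8, 273--303.

\bibitem{ST} J.~S\"ohl and M.~Trabs (2012). A uniform central limit theorem and
efficiency for deconvolution estimators. \emph{Electron. J. Stat.} 6, 2486--2518.
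arXiv:1208.0687.

\bibitem{Trabs} M.~Trabs (2015). Information bounds for inverse problems with
application to deconvolution and L\'evy models. \emph{Ann. Inst. Henri Poincar\'e
Probab. Stat.} 51, 1620--1650.

\bibitem{vdV} A.~W. van der Vaart (1998). \emph{Asymptotic Statistics}. Cambridge
University Press.

\end{thebibliography}

\end{document}
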